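# Low-temperature phase diagram of a layered antiferromagnet in an oblique field: proof of the first-order transition from the tilted spin-flop phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a layered classical Heisenberg antiferromagnet in an oblique field indicated, for one set of parameters, a tilted spin-flop phase that gives way discontinuously to antiferromagnetic order on cooling. We prove that this transition exists. We also determine all periodic Gibbs states at low temperature, for all couplings and all oblique fields outside an explicit exceptional set. Exactly four pure phases coexist on the spin-flop surface, and we obtain its slope and latent heat in closed form. When the anisotropy is weaker than the inter-planar exchange, the tilted spin-flop phase always lies on the high-temperature side. For stronger anisotropy the sequence can be reversed.

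## I. Introduction

Layered antiferromagnets with an easy axis respond to a magnetic field by a spin-flop or by a metamagnetic jump [1]. In FeBr₂, a field tilted away from the axis produces transverse spin order and a weak first-order transition [2]. To account for this, Acharyya, Nowak and Usadel [3] simulated a classical Heisenberg model with single-ion anisotropy $D$, ferromagnetic intra-planar exchange $J$ and antiferromagnetic inter-planar exchange $J'=-K$. On cooling they found a paramagnet, then a tilted spin-flop (TSF) phase, and then, after a jump in the energy, an antiferromagnetic (AF) phase. Their evidence for this sequence comes from a $20^3$ lattice, one choice of couplings and one oblique field.

The analytical theory of this transition rests on the two-sublattice approximation. Rohrer and Thomas [4] found that the spin-flop stays discontinuous up to a tilt angle given by $\tan\theta_c=D/(2K-D)$. Later work developed the micromagnetic description [5] and the molecular-field thermodynamics [6]. These treatments neglect correlated fluctuations. They therefore do not establish the transition in the lattice model at $T>0$, nor the direction in which temperature moves it.

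On the rigorous side, Dobrushin and Zahradník [7] extended Pirogov–Sinai theory to continuous spins. Chessboard estimates [8] have been combined with spin-wave free energies [9], and have been used to exclude intermediate states [10], although without counting the phases. We know of no application of these methods to the present model.

Here we prove three results.

- For all $J,K,D>0$ with $D\ne K$, we find every periodic Gibbs state at low temperature. Only the vicinity of one curve and one point in the plane of oblique fields is left out (Theorem 1).
- The AF–TSF transition is of first order, and its position and latent heat follow from one explicit lattice integral (Theorem 2).
- For $D<K$ this integral is positive for every $J$ and every tilt below $\theta_c$. This gives the cooling sequence of Ref. [3] (Corollary).

Section II treats the model and its ground states. Section III sets up the low-temperature scheme, which needs no cluster expansion. Section IV contains the results and the comparison with the simulations, and Section V summarises.

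## II. The model and its ground states

Unit vectors $\mathbf S_i$ occupy the sites of $\mathbb Z^3$, with

$$\mathcal H=-J\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j+K\sum_{\langle ij\rangle'}\mathbf S_i\cdot\mathbf S_j-D\sum_i(S_i^z)^2-\mathbf H\cdot\sum_i\mathbf S_i .$$

The first sum runs over neighbours in a plane and the second over neighbours in adjacent planes. Throughout, $J,K,D>0$, $D\neq K$, and $\mathbf H=(H_x,0,H_z)$ with $H_x,H_z>0$. We set $k_B=1$ and $\beta=1/T$. Dropping a constant,

$$\mathcal H=\frac J2\sum_{\langle ij\rangle}|\mathbf S_i-\mathbf S_j|^2+\sum_{\langle ij\rangle'}U(\mathbf S_i,\mathbf S_j),\tag{2.1}$$

$$U(\mathbf S,\mathbf S')=K\,\mathbf S\cdot\mathbf S'-\tfrac D2\left[(S^z)^2+(S'^z)^2\right]-\tfrac12\mathbf H\cdot(\mathbf S+\mathbf S').$$

Each global minimum of $U$ gives a ground state with $\mathbf S$ on the even planes and $\mathbf S'$ on the odd planes. We call it *uniform* if $\mathbf S=\mathbf S'$ and *staggered* otherwise. Minima related by $\mathbf S\leftrightarrow\mathbf S'$ form a *class*. A field is *regular* if $U$ has a positive definite Hessian at every global minimum.

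Put $\mathbf m=(\mathbf S+\mathbf S')/2$ and $\mathbf l=(\mathbf S-\mathbf S')/2$. Let $r,\varphi,\psi$ be the spherical coordinates of $\mathbf m$, and let $\chi$ be the angle between $\mathbf l$ and the meridian plane of $\mathbf m$. Write

$$X=\cos^2\varphi,\qquad A=2K-D\cos2\varphi,\qquad h=H_z\cos\varphi+H_x\sin\varphi .$$

Then

$$U=V+H_xr\sin\varphi\,(1-\cos\psi)+D(1-r^2)\sin^2\varphi\,\sin^2\chi,\qquad V=-K-D+DX+Ar^2-hr .\tag{2.2}$$

For $D<2K$ define

$$t=\frac{D}{2K-D},\quad H_{\rm sf}=2\sqrt{D(2K-D)},\quad H_x^c=2D\sqrt t,\quad g=\sqrt{1-(H_x/H_x^c)^2}.$$

Expanding the squares verifies the identity

$$V=-K-D-\frac{H_x^2}{8D}+\left(\sqrt{2K-D}\,r-\sqrt D\cos\varphi\right)^2+2D\left(r\sin\varphi-\frac{H_x}{4D}\right)^2-(H_z-H_{\rm sf})\,r\cos\varphi .\tag{2.3}$$

The *spin-flop segment* is

$$\mathcal S=\{H_z=H_{\rm sf},\ 0<H_x<H_x^c,\ t(1+g)<2\}.$$

It is nonempty exactly when $D<4K/3$, and its last condition is automatic for $D<K$. The *saturation curve* $\Sigma$ is

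$$H_x=2\sin\varphi\,(2K+D\sin^2\varphi),\qquad H_z=2\cos\varphi\,(2K-D\cos^2\varphi),\qquad 0<\varphi<\pi/2 .$$

The field $H_{\rm sf}$ and the ratio $H_x^c/H_{\rm sf}=t$ are those of the two-sublattice theory [4,5]. We need in addition an exact count of the minima and their nondegeneracy.

**Lemma 1.**

(a) The global minima form one class, or two staggered classes, or one staggered and one uniform class. Two staggered classes occur exactly on $\mathcal S$, where $X=(1\pm g)/2$ and $r^2=tX$. The upper sign is the TSF class and the lower sign the AF class.

(b) All fields in $\mathcal S$ are regular, and so are all fields outside $\Sigma\cup\{(H_x^c,H_{\rm sf})\}$.

(c) Two different global minima differ in both spins.

(d) For $D<K$ the ground states are staggered inside $\Sigma$ and uniform outside it.

*Proof.* At $r=0$ the best angle is $\varphi=\pi/2$, where $\partial_rV<0$. So a minimum has $r>0$. Comparing $\varphi$ with $\pi-\varphi$, and evaluating $\partial_\varphi V$ at $0$ and $\pi/2$, gives $0<\varphi<\pi/2$. By (2.2) the spins lie in the $xz$-plane, and for $r<1$ the directions $\psi,\chi$ are nondegenerate.

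At $r=1$, the function $V=K-DX-H_z\sqrt X-H_x\sqrt{1-X}$ is strictly convex in $X$. There is thus at most one uniform minimum. Since $1-r\simeq|\mathbf l|^2/2$, it is nondegenerate unless $\partial_rV=0$. The equations $\partial_rV=\partial_\varphi V=0$ at $r=1$ describe $\Sigma$.

At a staggered minimum, $r=h/2A$ and $A>0$. If $V_0$ is the minimum value and $\vartheta=2\varphi$, then

$$V-V_0=A\left(r-\frac h{2A}\right)^2+\frac{P}{4A},\qquad P=-2D^2\cos^2\vartheta+a_1\cos\vartheta-H_xH_z\sin\vartheta+a_0,$$

with constants $a_0,a_1$. Each staggered class gives a zero of $P$ of even order. The order is two exactly when the minimum is nondegenerate.

A trigonometric polynomial of degree two has at most four zeros. Hence two staggered classes, or a degenerate one, force $P\propto[\cos(\vartheta-\vartheta_0)-y]^2$ with $0<\vartheta_0<\pi$ and $|y|\le1$. Matching the second harmonic and the coefficient of $\sin\vartheta$ gives

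$$P=2D^2(\sin\vartheta-y)^2,\qquad y=H_xH_z/4D^2 .$$

On the other hand,

$$P(0)=4(2K-D)(-K-V_0)-H_z^2,\qquad P(\pi)=4(2K+D)(-K-D-V_0)-H_x^2 .$$

Setting both equal to $2D^2y^2$ and eliminating $V_0$ yields

$$\left[H_x^2+4D(2K+D)\right]\left[H_z^2-4D(2K-D)\right]=0 .$$

So $H_z=H_{\rm sf}$ and $y=H_x/H_x^c$. The zeros of $P$ are double unless $y=1$. By (2.3) the minima are then the common zeros of the two squares, $r^2=tX$ and $\sin2\varphi=y$. Both have $r<1$ exactly on $\mathcal S$. This proves (a) and (b).

For (c), suppose $(\mathbf a,\mathbf b)$ and $(\mathbf a,\mathbf b')$ are distinct minima. As a function of $\mathbf b$,

$$U=\tfrac D2|\mathbf b_\perp|^2-\mathbf v\cdot\mathbf b+\text{const},\qquad \mathbf v=\mathbf H/2-K\mathbf a .$$

This is strictly convex in $\mathbf b_\perp$ on the hemisphere $v_zb_z\ge0$. Two minimisers therefore require $v_z=0$, $\mathbf b-\mathbf b'\parallel\hat z$ and $D\mathbf b_\perp=\mathbf v_\perp$. Stationarity in $\mathbf a$ for both pairs gives $\mathbf a\parallel\mathbf b-\mathbf b'$, so $\mathbf a=\pm\hat z$ and $Db_x=H_x/2$. It also gives $Kb_x=H_x/2$, contradicting $D\ne K$.

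For (d), minimise $V$ over all $r\ge0$ with a coupling $K'\ge K$ in place of $K$. By the argument above the minimiser is unique, except on the segment, where both minimisers have $r<1$ because $D<K'$. If $r<1$ at $K'=K$, all ground states are staggered. Otherwise $r=1$ at some $K'\ge K$, since $r\to0$ as $K'\to\infty$. Then

$$V_K=V_{K'}+2(K'-K)(1-r^2)+\text{const}$$

shows that the ground state is unique and uniform.

Off $\Sigma$ both alternatives persist under small changes of the field. Small fields give the first and large fields the second. As $\Sigma$ cuts the quadrant into two parts, (d) follows. ∎

The mixed case in (a) is the metamagnetic transition, and it does occur for $D>K$. At $H_x=0$, $H_z=2K$,

$$U+K+D=K(1-S^z)(1-S'^z)+K\,\mathbf S_\perp\cdot\mathbf S'_\perp+\tfrac D2\left(|\mathbf S_\perp|^2+|\mathbf S'_\perp|^2\right).$$

This has the nondegenerate zeros ↑↑, ↑↓ and ↓↑. By the implicit function theorem they continue into a coexistence curve at small $H_x>0$.

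## III. Low-temperature scheme

We work with infinite-volume Gibbs states that are invariant under some finite-index group of translations, and call them *periodic*. For such a state we consider the following quantities.

1. The magnetisation, with axial and transverse parts $M_F^z$ and $M_F^{xy}$.
2. The staggered magnetisation, with parts $O_{AF}^z$ and $O_{AF}^{xy}$.
3. The energy $E$ and entropy $s$ per site. By the variational principle [11], the free energy is $f=\min(E-Ts)$, and the minimum is attained by the periodic Gibbs states.

Fix a regular field $\mathbf H^0$. In a small neighbourhood $\mathcal N$ its ground states continue to two-sublattice configurations $\omega^\alpha$. These are nondegenerate local minima with energies $u_\alpha(\mathbf H)$ per site. Constants $C,c$ are uniform in $\mathbf H\in\mathcal N$ and in small $T$.

For each unit cube $q$, let $e_q\ge0$ be one quarter of the energy (2.1) of its twelve edges, with $U$ replaced by $U-\min U$. Up to a constant, $\mathcal H=\sum_qe_q$. Nondegeneracy and compactness give

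$$e_q\ge c\,\min_\alpha\max_{i\in q}|\mathbf S_i-\omega_i^\alpha|^2 .\tag{3.1}$$

**Lemma 2.** In every periodic Gibbs state, for finitely many numbers $0\le a_q\le\frac12$,

$$\left\langle e^{\beta\sum_qa_qe_q}\right\rangle\le e^{C_0\sum_qa_q}.$$

*Proof.* On a torus of even side $L$ with $N=L^3$ sites, the measure is reflection positive for planes through sites. For functions $g_q\ge0$, the chessboard estimate [8] states that

$$\Big\langle\prod_qg_q(e_q)\Big\rangle\le\prod_q\Big\langle\prod_{q'}g_q(e_{q'})\Big\rangle^{1/N}.$$

Let $Z(\beta)=\int e^{-\beta\sum e_q}$. Confining each spin to within $\sqrt T$ of a ground state gives $Z(\beta)\ge(cT)^N$. Keeping only a perfect matching of inter-planar bonds gives $Z(\beta/2)\le(CT)^N$. By Jensen's inequality,

$$\langle e^{a\beta\sum e_q}\rangle\le[Z(\beta/2)/Z(\beta)]^{2a}\le e^{C_0aN}\qquad(0\le a\le\tfrac12).$$

This proves the claim on the torus.

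The passage to a periodic state $\mu$ follows an idea of Hadas and Peled [12]. Call the exponential $F$ and the claimed bound $\bar F$. Translate $F$ by a sparse sublattice of periods of $\mu$, and let $F_1,\dots,F_M$ be the disjoint translates inside a box of side $L$. Then $M$ is of order $L^3$. Inside the box, $\mu$ has density at most $e^{C\beta L^2}$ relative to the torus measure. Expanding the product and using the torus bound, we get for $x>0$

$$M\langle\ln(1+xF)\rangle_\mu\le\ln\Big\langle\prod_k(1+xF_k)\Big\rangle_\mu\le C\beta L^2+M\ln(1+x\bar F).$$

Let $L\to\infty$ and then $x\to0$. ∎

Put $\rho=T^{4/9}$. A cube is *$\alpha$-good* if all its spins are within $\rho$ of $\omega^\alpha$, and *bad* if it is good for no $\alpha$. By Lemma 1(c), good cubes that touch have the same label. A *bad cluster* is a connected component of bad cubes, where touching at a corner counts as adjacency. A state has *type $\alpha$* if the $\alpha$-good cubes almost surely percolate.

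**Lemma 3.** For small $T$, every periodic Gibbs state is a mixture of periodic Gibbs states of definite type. In a state of type $\alpha$, every cube that is not $\alpha$-good lies within distance $|\gamma|$ of a finite bad cluster $\gamma$. Moreover,

$$\langle|\mathbf S_i-\omega_i^\alpha|^k\rangle\le C_kT^{k/2},\qquad u_\alpha-\min U\le CT .\tag{3.2}$$

*Proof.* By (3.1) and Lemma 2, any $n$ given cubes are all bad with probability at most $\varepsilon^n$, where $\varepsilon=Ce^{-cT^{-1/9}}$. At most $C^n$ connected sets of $n$ cubes come within distance $n$ of a given cube.

The Peierls argument now applies, using the connectedness of outer boundaries [13]. Almost surely the good cubes have one infinite component, and every other cube belongs to, or is enclosed by, a finite bad cluster. The label of the infinite component is a tail variable, invariant under translations that preserve the parity of the planes. Conditioning on it therefore gives periodic Gibbs states.

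In a state of type $\alpha$, a given cube fails to be $\alpha$-good with probability at most $C\varepsilon$. On an $\alpha$-good cube, $|\mathbf S_i-\omega_i^\alpha|^2\le Ce_q$ and $u_\alpha-\min U\le e_q$. Lemma 2 gives $\langle e_q^{k/2}\rangle\le C_kT^{k/2}$, and (3.2) follows. ∎

Now fix $\alpha$ and write $\omega=\omega^\alpha$. Let $\xi_i\in\mathbb R^2$ be the Lambert coordinates of $\mathbf S_i$ centred at $\omega_i$. They preserve area and satisfy $|\xi_i|=|\mathbf S_i-\omega_i|$. Bond by bond,

$$\mathcal H=Nu_\alpha+\tfrac12\,\xi\cdot Q\xi+O\Big(\sum_i|\xi_i|^3\Big),\tag{3.3}$$

where $Q$ is periodic, couples only neighbours, and satisfies $c\le Q\le C$.

The next lemma is the central step. We first change variables so that the spins become weakly coupled, in the spirit of trivialising maps [14]. We then exchange clusters between two replicas, as in disagreement percolation and cluster swapping [15].

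**Lemma 4.** For $\mathcal N$ and $T$ small enough, there is at most one periodic Gibbs state $\mu_\alpha$ of type $\alpha$. Its truncated correlations decay exponentially, uniformly in $T$ and $\mathbf H$.

*Proof. Step 1: a local approximate diagonalisation of $Q$.* For a matrix with $2\times2$ blocks, let $\|\cdot\|$ be the supremum of all row sums and column sums of the block norms. This norm is submultiplicative.

The matrix $\Gamma=-\frac12\ln Q$ has exponentially decaying entries, because the Fourier symbol of $Q$ is analytic and positive definite. Truncate it at range $R_0$ to obtain $\Gamma'$. Colour the sites by their coordinates modulo an even integer larger than $R_0$, and let $1_p$ project onto colour $p$.

The map $e^{1_p\Gamma'/n}$ changes only variables of colour $p$. Each new value depends on the old one and on nearby variables of other colours. By the Lie product formula,

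$$B=\Big(\prod_pe^{1_p\Gamma'/n}\Big)^n$$

tends to $Q^{-1/2}$ in norm as $n\to\infty$ and then $R_0\to\infty$. For any $\eta>0$ we can therefore arrange

$$\tilde Q=B^{\mathsf T}QB,\qquad\|\tilde Q-1\|<\eta,\qquad\|B^{-1}\|\le b,\tag{3.4}$$

with $b$ **independent of $\eta$**. We choose $B$ at $\mathbf H^0$ and shrink $\mathcal N$ so that (3.4) persists. The value of $\eta$ is fixed in Step 4.

*Step 2: extension to the spheres.* Replace each factor of $B$ by the following map. Freeze the spins of other colours, and move each spin $i$ of colour $p$ for a time $1/n$ along the vector field $\zeta_i\,(\Gamma'\xi)_i$. Here $\zeta_i$ is a smooth cutoff. It equals one when $|\xi_j|\le\frac12$ for all $j$ within $R_0$ of $i$, and vanishes when one of them has $|\xi_j|\ge1$.

The composition is a bijection $\mathbf S=\Phi(\mathbf W)$ of configuration space. Both $\Phi$ and $\Phi^{-1}$ have finite range. Let $w$ be the Lambert coordinates of $\mathbf W$. Wherever the configuration is locally close to $\omega$, we have exactly $\xi=Bw$, and the Jacobian is constant.

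Each factor maps Gibbs states to Gibbs states. To see this, enlarge a finite set by the sites of colour $p$ within $R_0$ of it. The old and new configurations outside the enlarged set determine each other. Inside it, the ordinary change of variables applies, with a triangular Jacobian.

Thus $\mathbf W$ is Gibbs distributed, and its Boltzmann exponent consists of one-site terms and

$$\beta\sum_{\{i,j\}}w_i\cdot\tilde Q_{ij}w_j+\sum_xv_x(\mathbf W).\tag{3.5}$$

The bounded function $v_x$ collects three contributions near $x$: the remainder in (3.3), the deviation of $\xi$ from $Bw$, and the Jacobians. Let $R$, which depends on $\eta$, bound all the ranges that occur. After subtracting a constant,

$$|v_x|\le C_R\beta\rho^3=C_RT^{1/3}\quad\text{if }|w_j|\le b\rho\text{ for all }j\text{ within }R\text{ of }x.\tag{3.6}$$

*Step 3: exchanging replicas.* Draw $\mathbf W$ and $\mathbf W'$ independently from two periodic Gibbs states of type $\alpha$. Label each term of (3.5) by its support $Y$, which is a pair or a ball. Let $E_Y$ be its sum over the two replicas. Let $M_Y$ be the maximum of $E_Y$ over all exchanges $\mathbf W_j\leftrightarrow\mathbf W'_j$ on subsets of $Y$.

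Given the spins, declare each $Y$ *open* independently with probability

$$1-e^{-(M_Y-E_Y)}\le M_Y-E_Y .$$

In the joint measure, a closed term has weight $e^{-M_Y}$, which is invariant under all exchanges. An open term has weight $e^{-E_Y}-e^{-M_Y}$, which is invariant under exchange on the whole of $Y$. Exchanging the replicas on a finite open cluster therefore preserves the joint measure.

If all open clusters are finite, every local function $F$ consequently satisfies $\langle F(\mathbf W)-F(\mathbf W')\rangle=0$. The two states then coincide.

Apply the same exchange to $\langle[F_1(\mathbf W)-F_1(\mathbf W')][F_2(\mathbf W)-F_2(\mathbf W')]\rangle$. This bounds the covariance of $F_1$ and $F_2$ by $2\|F_1\|_\infty\|F_2\|_\infty$ times the probability that their supports are connected. It remains to show that this probability decays exponentially.

*Step 4: the clusters are small.* Call $Y$ *clean* if all cubes within $3R$ of it are $\alpha$-good in both replicas. By (3.6), a clean ball is open with probability at most $4C_RT^{1/3}$.

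For a pair,

$$M_Y-E_Y\le\beta|\tilde Q_{ij}|\,|w_i-w_i'|\,|w_j-w_j'| .$$

Let $q(k)$ be the cube with lowest corner $k$. For a clean pair, $w=B^{-1}\xi$ at $i$ and $j$, and Cauchy–Schwarz with (3.1) gives

$$|w_i|^2\le Cb\sum_k|(B^{-1})_{ik}|\,e_{q(k)} .$$

A clean pair is thus open with probability at most

$$C_1|\tilde Q_{ij}|\,e^{(z_i+z_j)/8b},\qquad z_i=\beta\sum_k|(B^{-1})_{ik}|\left(e_{q(k)}+e'_{q(k)}\right),\tag{3.7}$$

where $C_1$ does not depend on $\eta$.

By Lemma 3, any term that is not clean lies in a set $\hat\gamma$. This set consists of the sites within $|\gamma|+CR$ of a bad cluster $\gamma$ of one replica.

Suppose an open cluster joins $x$ to a site at distance $d$. Then the two sites are joined by a chain of *links*, each a clean open term or a set $\hat\gamma$. In a shortest chain the links are distinct, and each site belongs to at most two of the pairs. Distinct bad clusters of one replica are disjoint.

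To bound the probability of a given chain, use (3.7) for its pairs. For its clusters use

$$1_{\{\gamma\text{ bad}\}}\le\exp\Big[\tfrac\beta4\sum_{q\in\gamma}(e_q-c\rho^2)\Big].$$

In each replica, the total coefficient of any $\beta e_q$ is at most $\frac14$ from the pairs and $\frac14$ from the clusters. Lemma 2 therefore applies. It bounds the probability of the chain by a product of link weights $\pi(Y)$:

- $C_2|\tilde Q_{ij}|$ for a pair, with $C_2=C_1e^{C_0/2}$;
- $4C_RT^{1/3}$ for a ball;
- $(Ce^{-cT^{-1/9}})^{|\gamma|}$ for a set $\hat\gamma$.

Consider

$$\Theta=\sup_x\sum_{Y\ni x}\pi(Y)\,(|Y|-1)\,e^{\operatorname{diam}Y/R}.$$

The pairs contribute at most $3C_2\eta$. Since $C_2$ is independent of $\eta$, we may fix $\eta=1/(6C_2)$. This fixes $R$. The other contributions tend to zero with $T$, so $\Theta\le\frac34$ for small $T$. Summing over chains bounds the probability of reaching distance $d$ by $e^{-d/R}\sum_{n\ge1}\Theta^n\le3e^{-d/R}$. ∎

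Finally we need the thermodynamics of each phase. Let $Q_\alpha(\mathbf k)$ be the $4\times4$ Fourier symbol of $Q$ for the two-plane unit cell. Denote Brillouin-zone averages by a bar, and put

$$\sigma_\alpha=-\tfrac14\,\overline{\ln\det Q_\alpha(\mathbf k)} .$$

**Lemma 5.** If $\mu_\alpha$ exists at $(T,\mathbf H)$, then

$$f=u_\alpha-T\ln(2\pi T)-T\sigma_\alpha+O(T^{4/3}),\qquad E(\mu_\alpha)=u_\alpha+T+O(T^{3/2}).$$

*Proof.* For the upper bound on $f$, restrict every component of every $\xi_i$ on the torus to $[-\rho,\rho]$. The remainder in (3.3) is then $O(N\rho^3)=O(NT^{4/3})$. By Šidák's inequality [16], a centred Gaussian measure gives a symmetric box at least the product of the marginal probabilities. Here that product is at least $(1-2e^{-c\rho^2/T})^{2N}$. The Gaussian integral gives the bound.

For the lower bound, use $f=E-Ts$ in $\mu_\alpha$. By (3.2) and (3.3), $E=u_\alpha+E_2+O(T^{3/2})$, where $E_2$ is the mean of $\frac12\xi\cdot Q\xi$ per site. Positivity of the entropy relative to the Gaussian measure in a large box gives $Ts\le E_2+T\ln(2\pi T)+T\sigma_\alpha$. This yields the bound.

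For the energy, let $\zeta$ be a smooth cutoff supported in $|\xi_i|<1$ and equal to one near zero. Integration by parts gives

$$\langle\zeta\,\xi_i\cdot\partial_{\xi_i}\mathcal H\rangle=T\langle\operatorname{div}(\zeta\xi_i)\rangle .$$

With (3.2) this becomes $\langle\xi_i\cdot(Q\xi)_i\rangle=2T+O(T^{3/2})$. Hence $E_2=T+O(T^{3/2})$. ∎

## IV. Results

We begin with the phase diagram.

**Theorem 1.** Every regular field $\mathbf H^0$ has a neighbourhood $\mathcal N$ and a temperature $T_0>0$ with the following properties. For $\mathbf H\in\mathcal N$ and $0<T<T_0$, the periodic Gibbs states are exactly the mixtures of the pure phases $\mu_\alpha$ listed below. Each $\mu_\alpha$ has exponentially decaying correlations, and its sublattice magnetisations lie within $O(\sqrt T)$ of $\omega^\alpha$.

(a) If $\mathbf H^0$ has one class of ground states, there is one pure phase in the uniform case and there are two in the staggered case. The free energy is continuously differentiable, so there is no first-order transition.

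(b) If $\mathbf H^0$ has two classes, a continuously differentiable surface divides $(0,T_0)\times\mathcal N$ into two parts. Each part carries the pure phases of exactly one class. On the surface both classes coexist, and the magnetisation jumps across it. The number of coexisting pure phases is four for $\mathbf H^0\in\mathcal S$ and three in the metamagnetic case.

*Proof.* Periodic Gibbs states exist as limits of torus measures. By Lemmas 3 and 4 they are mixtures of the $\mu_\alpha$. A shift by one plane exchanges the two members of a staggered class, so these exist together.

The set of $(T,\mathbf H)$ where $\mu_\alpha$ exists is closed in $(0,T_0)\times\mathcal N$, and $\mu_\alpha$ is continuous on it. Indeed, a limit of such states is a periodic Gibbs state that inherits the uniform decay of correlations. It therefore has a definite type, which is $\alpha$ by (3.2).

The function $f(T,\mathbf H)$ is concave. Each $\mu_\alpha$ supplies a supergradient $(-s_\alpha,-\mathbf M_\alpha)$, where $\mathbf M_\alpha$ is its magnetisation and $s_\alpha=(E_\alpha-f)/T$. These supergradients vary continuously, which proves (a).

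For (b), call the classes 1 and 2. Their ground-state magnetisations differ. On $\mathcal S$ the difference is $\sqrt t\,g\,\hat z$, and in the metamagnetic case one has $r=1$ and the other $r<1$. Let $\hat n$ be the direction of $\mathbf m_2-\mathbf m_1$.

Since $\partial u_\alpha/\partial\mathbf H=-\mathbf m_\alpha$, we can take $\mathcal N$ to be a thin rectangle along $\hat n$, with $u_2-u_1$ strictly positive at one end and strictly negative at the other. By (3.2), for small $T$ only class 1 exists at the first end and only class 2 at the second.

Along each line parallel to $\hat n$, concavity makes $\mathbf M\cdot\hat n$ nondecreasing, whichever Gibbs states are chosen. By (3.2), its values in class 2 exceed all its values in class 1. So class 1 cannot occur beyond a point where class 2 occurs. The two closed sets cover the line, and hence meet in exactly one point. Closedness also makes this point depend continuously on the other parameters.

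Take two nearby coexistence points separated by $(\delta T,\delta\mathbf H)$. Concavity and continuity give, for both classes,

$$\delta f=-s_\alpha\,\delta T-\mathbf M_\alpha\cdot\delta\mathbf H+o(|\delta T|+|\delta\mathbf H|).$$

Subtracting,

$$(s_2-s_1)\,\delta T+(\mathbf M_2-\mathbf M_1)\cdot\delta\mathbf H=o(|\delta T|+|\delta\mathbf H|).\tag{4.1}$$

Since $(\mathbf M_2-\mathbf M_1)\cdot\hat n>0$, the surface is continuously differentiable. ∎

For $D<K$, Lemma 1 turns this into a global picture. On any compact set of oblique fields that avoids $\Sigma$ and the closure of $\mathcal S$, there is no first-order transition at low $T$. There are two pure phases inside $\Sigma$ and one outside. The segment $\mathcal S$ is met precisely by tilt angles with $\tan\theta<t$, so the angle of Rohrer and Thomas is the sharp threshold for the lattice model as $T\to0$.

We turn to the position of the transition. Put $J_{\mathbf k}=J(2-\cos k_1-\cos k_2)$ and

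$$\Delta_\parallel(\tau)=J_{\mathbf k}^2+J_{\mathbf k}\left[2K+Dt\tau^2-D(2-t)\tau\right]+D^2\tau^2(2-t-t\tau)+K^2(t-1+t\tau)^2\sin^2k_3,$$

$$\Delta_\perp(\tau)=J_{\mathbf k}^2+J_{\mathbf k}\left[2K+D(1-\tau)\right]+D^2(1-\tau)+K^2\sin^2k_3 .$$

Define

$$\Delta m=\sqrt t\,g,\qquad \Delta\sigma=\frac14\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\ln\frac{\Delta_\parallel(-g)\,\Delta_\perp(-g)}{\Delta_\parallel(g)\,\Delta_\perp(g)} .\tag{4.2}$$

**Theorem 2.** Let $D<4K/3$. Uniformly on compact parts of $\mathcal S$, the transition lies at $H_z=H_t(T,H_x)$, with the AF phases below and the TSF phases above, and

$$H_t=H_{\rm sf}-\frac{\Delta\sigma}{\Delta m}\,T+O(T^{4/3}),\qquad\frac{\partial H_t}{\partial T}=-\frac{\Delta\sigma}{\Delta m}+O(T^{1/3}).\tag{4.3}$$

The latent heat per site is

$$E_{\rm TSF}-E_{\rm AF}=T\Delta\sigma+O(T^{4/3}).\tag{4.4}$$

Up to errors $O(\sqrt T)$, the order parameters at the transition are

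$$M_F^z=\sqrt t\,X,\quad M_F^{xy}=\frac{H_x}{4D},\quad O_{AF}^{xy}=\sqrt{X(1-tX)},\quad O_{AF}^z=\sqrt{(1-X)(1-tX)},\tag{4.5}$$

with $X=(1+g)/2$ in the TSF phases and $X=(1-g)/2$ in the AF phases.

If $D<K$, then $\Delta\sigma>0$ for all $J>0$ and all $0<H_x<H_x^c$. If $K<D<4K/3$, then $\Delta\sigma<0$ for small $g$ and sufficiently small $J$.

*Proof.* Equation (4.5) follows from Lemma 1 and (3.2).

We next compute $Q(\mathbf k)$ on $\mathcal S$, where $\tau=\cos2\varphi=\pm g$. Fluctuations in and out of the $xz$-plane decouple by reflection symmetry. Suppose $U$ has the $2\times2$ Hessian $\mathsf u$ in one of these two sectors. That sector contributes to $\det Q(\mathbf k)$ the factor

$$4\left[J_{\mathbf k}^2+J_{\mathbf k}\operatorname{tr}\mathsf u+\det\mathsf u+\mathsf u_{12}^2\sin^2k_3\right].\tag{4.6}$$

In the plane, the two spins have polar angles $\varphi\pm\delta$, with $\cos\delta=r$. Both squares in (2.3) vanish at the minimum, so the Hessian of $V$ is determined by the gradients of the expressions being squared. Using $\cos^2\delta=tX$,

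$$V_{\varphi\varphi}=2D(1-X)+4DtX^2,\qquad V_{\delta\delta}=(1-tX)\left[2(2K-D)+4D(1-X)\right],$$

$$V_{\varphi\varphi}V_{\delta\delta}-V_{\varphi\delta}^2=8D^2(1-tX)\tau^2 .$$

In terms of the two polar angles, $\operatorname{tr}\mathsf u=(V_{\varphi\varphi}+V_{\delta\delta})/2$, the determinant is one quarter of the one above, and $\mathsf u_{12}=K\cos2\delta$. Substituting $X=(1+\tau)/2$ turns (4.6) into $4\Delta_\parallel(\tau)$.

Out of the plane, $\mathsf u_{12}=K$. The diagonal entries $\lambda,\lambda'$ are defined by $\nabla_{\mathbf S}U=-\lambda\mathbf S$ and $\nabla_{\mathbf S'}U=-\lambda'\mathbf S'$. The difference of these two equations is

$$(\lambda+\lambda')\,\mathbf l+(\lambda-\lambda')\,\mathbf m=2K\mathbf l+2Dl_z\hat z .$$

Projecting on $\mathbf l$ and on $\mathbf m$ gives

$$\lambda+\lambda'=2K+2D(1-X),\qquad(\lambda-\lambda')^2=4D^2(1-tX)(1-X)/t .$$

Hence $\det\mathsf u=2D^2(1-X)$, and (4.6) becomes $4\Delta_\perp(\tau)$. We conclude that $\sigma_{\rm TSF}-\sigma_{\rm AF}=\Delta\sigma$ on $\mathcal S$.

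At $H_t$ both classes exist, so (3.2) gives $H_t-H_{\rm sf}=O(T)$. Then

$$u_{\rm TSF}-u_{\rm AF}=-\Delta m\,(H_t-H_{\rm sf})+O(T^2).$$

Lemma 5 applies to both classes with the same $f$, so this difference also equals $T\Delta\sigma+O(T^{4/3})$. This gives the first part of (4.3). The energy formula of Lemma 5 gives (4.4). The entropy jump is the latent heat divided by $T$, and (4.1) then gives the slope.

For the sign, note that

$$\Delta_\perp(-g)-\Delta_\perp(g)=2Dg\,(J_{\mathbf k}+D),$$

$$\Delta_\parallel(-g)-\Delta_\parallel(g)=2D(2-t)g\,J_{\mathbf k}+2D^2tg^3+4K^2t(1-t)g\sin^2k_3 .$$

If $D<K$ then $t<1$, and both differences are positive at every $\mathbf k$. Hence $\Delta\sigma>0$.

For $1<t<2$, let $J\to0$ and use

$$\overline{\ln(a_0+a_1\sin^2k_3)}=2\ln\frac{\sqrt{a_0}+\sqrt{a_0+a_1}}2 .$$

The in-plane sector contributes $-4tg/(t-1)+O(g^2)$ to $4\Delta\sigma$. The other sector contributes at most $\ln\frac{1+g}{1-g}=2g+O(g^3)$. The sum is negative for small $g$, and by continuity it stays negative for small $J>0$. ∎

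We can now follow the cooling procedure used in the simulations.

**Corollary.** Let $D<K$, $J>0$ and $0<H_x<H_x^c$. There is a $T_0>0$ such that, for all sufficiently small $\epsilon=H_{\rm sf}-H_z>0$, the following holds at fixed field.

1. For $T>4J+2K$ the Gibbs state is unique.
2. For $T_1<T<T_0$ the pure periodic phases are the two TSF phases.
3. At $T_1=\epsilon\,\Delta m/\Delta\sigma+O(\epsilon^{4/3})$ there is a first-order transition, with latent heat $\epsilon\,\Delta m+O(\epsilon^{3/2})$ per site.
4. For $0<T<T_1$ the pure periodic phases are the two AF phases.

In particular there is a further transition in $[T_0,\,4J+2K]$, at which the symmetry between even and odd planes is broken.

*Proof.* Dobrushin's criterion [11] gives uniqueness when $\beta$ times the sum of the oscillations of the pair energies at a site is less than 2. That sum is $8J+4K$, which proves item 1. By Theorem 2, $H_t$ decreases strictly from $H_{\rm sf}$ on a small interval $(0,T_0)$, so it passes through $H_z$ exactly once. The formula for $T_1$ follows from (4.3), and the latent heat from Lemma 5. ∎

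The simulations [3] used $J=1$, $K=0.5$ and $D=0.3$. For these values,

$$t=3/7,\qquad H_{\rm sf}\approx0.917,\qquad H_x^c\approx0.393,\qquad\theta_c\approx23^\circ .$$

The simulated field has $H_x=0.1<H_x^c$ and $H_z=0.7<H_{\rm sf}$. This is the side of the segment on which the Corollary places a temperature-driven transition.

The directions of the observed jumps agree with (4.5). For $t<1$, cooling through $T_1$ lowers $O_{AF}^{xy}$ and $M_F^z$ and raises $O_{AF}^z$. To leading order $M_F^{xy}$ does not jump. The magnetisations parallel and perpendicular to the field therefore jump by amounts $\Delta m\cos\theta$ and $\Delta m\sin\theta$.

All four order parameters are nonzero on both sides of the transition, and the AF and TSF phases have the same symmetry. For $D<K$ and low $T$, Theorem 1(a) connects them by a path around the end of $\mathcal S$ along which the pure phases vary continuously. The transition is thus of liquid–gas type.

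## V. Summary

We have determined the periodic Gibbs states of the layered Heisenberg antiferromagnet at low temperature, in every regular oblique field and for every anisotropy $D\ne K$. The first-order transition between the TSF and AF phases, previously supported by simulation and two-sublattice theory, is now proved. It occupies a single differentiable surface carrying exactly four pure phases, with slope and latent heat given by (4.2)–(4.4).

For $D<K$ the TSF phase always has the larger entropy, which explains the order of the phases on cooling. The transition persists for $K<D<4K/3$, where that order can be reversed. The metamagnetic transition at strong anisotropy is covered by the same theorem.

Some questions remain open. Our $T_0$ is not explicit, so we do not claim to reach the simulated transition temperature $T\approx0.78$. We do not determine the order of the upper transition, or exclude further transitions above $T_0$. The critical behaviour near $\Sigma$ and near the end of the segment is not treated. A quantitative description of FeBr₂ would also need its actual lattice and longer-ranged couplings.
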